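# Weak-coupling bound states at arbitrary excitation number in semi-infinite topological waveguide QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum emitter weakly coupled to the end of a Su-Schrieffer-Heeger (SSH) chain is known to form two single-excitation bound states with the edge mode. Here we determine the weak-coupling bound states for every excitation number $N$. We first prove, at any coupling strength, that an eigenstate inside the $N$-photon continuum must be a state of non-interacting bosons. This extends a recent two-photon no-go theorem to all $N$. We then show that at weak coupling the whole Fock space contains exactly $2(m-1)$ bound states, where $m$ is the smallest number of band photons whose detunings from the edge mode can add up to zero. The SSH chain has $m=2$, while a sublattice detuning produces any larger value. All higher Jaynes-Cummings doublets decay by emitting $m$ photons at once, at an explicit rate of order $g^{4m-2}$ in the coupling $g$. We derive the resulting cascade with an error $O(g)$ that is uniform in time. It leaves $N \bmod m$ excitations trapped, so that fractional decay in the SSH chain is governed by the parity of $N$.

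## I. Introduction

An emitter tuned into a photonic band gap can hold on to its own radiation and form an atom-photon bound state [1]. In a topological reservoir such states inherit properties of the edge modes, as predicted for the SSH waveguide [2] and observed with superconducting qubits and molecules [3,4]. An emitter can also hybridize with an edge mode as it would with a cavity [5,6]. Garmon, Ordonez and Noba [7] solved this problem for one excitation in a semi-infinite SSH chain. They found a pair of mid-gap bound states that exist only below a critical coupling and produce undamped Rabi oscillations.

The cavity picture suggests that this pair is the first rung of a Jaynes-Cummings ladder. Whether the higher rungs are bound is an interacting problem, since the emitter saturates and the rungs may lie inside multi-photon continua. Classical nonlinear edge modes, for instance, can be unstable despite their topological origin [8].

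Multi-photon bound states outside the continuum are well studied [9,10]. Inside the continuum, the exact results known to us for one emitter in a dispersive reservoir stop at two excitations. Chang [11] excluded interacting two-photon bound states there and left the higher sectors open. Levy-Yeyati et al. [12] solved the two-excitation dynamics in structured baths, including decay by pair emission. Both works use the closed form of the two-particle propagator. Arbitrary excitation numbers have been treated for Bragg arrays with linear dispersion [13].

In this paper we treat all excitation numbers for the model of Ref. [7] and its Rice-Mele extension [14]. The Hamiltonian is

$$H=g(\sigma^\dagger c_1+c_1^\dagger\sigma)+\sum_{j,k\ge1}h_{jk}c_j^\dagger c_k ,\qquad g>0. \tag{1}$$

Here $\sigma$ lowers a two-level emitter, $n=\sigma^\dagger\sigma$ is its population, and the $c_j$ are bosonic. Odd sites form the $A$ sublattice and even sites the $B$ sublattice. The symmetric matrix $h$ has entries

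$$h_{2l-1,2l}=J_2,\qquad h_{2l,2l+1}=J_1,\qquad h_{2l,2l}=V,$$

with $J_1>J_2>0$ and $V\ge0$. The SSH chain is the case $V=0$. The excitation number $N$ is conserved, and $H$ is bounded in each sector. By a bound state we mean any normalizable eigenstate other than the vacuum, whether or not it is embedded in a continuum.

In Sec. II we describe the multi-photon continua and define the integer $m$. In Sec. III we prove the no-go theorem. It implies that for $V=0$ and $J_1<2J_2$ the two states of Ref. [7] are the only bound states throughout their range of existence. In Sec. IV we show for general parameters that there are exactly $2(m-1)$ bound states below a coupling threshold that does not depend on $N$. In Sec. V we obtain the lifetimes of the remaining rungs and the cascade between them. We conclude in Sec. VI.

## II. The bare reservoir and its multi-photon continua

### A. Edge mode and band modes

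As in Ref. [7], the Green's function $G(z)=\langle1|(z-h)^{-1}|1\rangle$ follows from a continued fraction, here $G=[z-J_2^2/(z-V-J_1^2G)]^{-1}$. With $J_\pm=J_1\pm J_2$ and $\zeta=z(z-V)$,

$$G(z)=\frac{\zeta+J_+J_--\sqrt{(\zeta-J_+^2)(\zeta-J_-^2)}}{2J_1^2z},$$

where the root behaves as $\zeta$ at infinity. The spectral measure of site 1 is therefore $[Z\delta(\omega)+\rho(\omega)]d\omega$, with

$$Z=1-\frac{J_2^2}{J_1^2},\qquad \rho(\omega)=\frac{\sqrt{(J_+^2-\zeta)(\zeta-J_-^2)}}{2\pi J_1^2|\omega|}\bigg|_{\zeta=\omega(\omega-V)} . \tag{2}$$

The density is smooth and positive on the open bands

$$\mathcal B=(V-\beta,V-\alpha)\cup(\alpha,\beta),$$

and zero elsewhere. The band edges are $\alpha=V/2+\sqrt{V^2/4+J_-^2}$ and $\beta=V/2+\sqrt{V^2/4+J_+^2}$.

We split $c_1=\sqrt Z\,a+b$, where $a$ annihilates the edge mode and $b$ is the band part. Then

$$H=H_b+gv,\qquad v=\sqrt Z(\sigma^\dagger a+a^\dagger\sigma)+\sigma^\dagger b+b^\dagger\sigma , \tag{3}$$

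where $H_b$ is the energy of the band photons. For $b_t=e^{iH_bt}be^{-iH_bt}$ we have $[b_t,b_s^\dagger]=K(t-s)$, with

$$K(t)=\int d\omega\,\rho(\omega)e^{-i\omega t},\qquad |K(t)|\le C(1+|t|)^{-3/2}. \tag{4}$$

This decay follows from the square-root edges of $\rho$.

The operator $M=n+a^\dagger a$ counts the excitations stored in the emitter and the edge mode. Without the bands, the eigenstates would be the Jaynes-Cummings doublets

$$|N,\pm\rangle=\frac1{\sqrt2}\Big(\sigma^\dagger\pm\frac{a^\dagger}{\sqrt N}\Big)\frac{(a^\dagger)^{N-1}}{\sqrt{(N-1)!}}|{\rm vac}\rangle ,$$

with energies $\pm g\sqrt{ZN}$.

### B. Multi-photon continua

The energies of $k$ band photons fill the open set $\mathcal B_k=\mathcal B+\dots+\mathcal B$, with $k$ terms. It consists of $k+1$ intervals of length $k(\beta-\alpha)$, whose centers are spaced by $\alpha+\beta-V$. They merge into one interval,

$$\mathcal B_N=\big(N(V-\beta),N\beta\big),\qquad\text{when}\quad N>N_c\equiv\frac{\alpha+\beta-V}{\beta-\alpha}. \tag{5}$$

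Note that $N_c>1$, and that $N_c=J_1/J_2$ for the SSH chain.

We now define

$$m=\min\{k\ge1:\ 0\in\overline{\mathcal B_k}\}. \tag{6}$$

The band gap and Eq. (5) give $2\le m\le N_c+1$. In Secs. IV and V we assume $0\in\mathcal B_m$, which excludes only the threshold values of $V$ at which zero is an endpoint.

The lower band can be written as $(-J_+^2/\beta,-J_-^2/\alpha)$. Hence $p$ upper-band and $p'$ lower-band photons can have zero total energy exactly when

$$p'J_-^2<p\,\alpha\beta<p'J_+^2 .$$

For the SSH chain $\alpha\beta=J_+J_-$, so $p=p'=1$ is a solution. Thus $m=2$, and our assumption always holds.

For general $V$, suppose that $J_+^2\ge2J_-^2$ and that $\alpha\beta/J_+^2$ is not an integer. The smallest solution is then $p=1$, $p'=\lceil\alpha\beta/J_+^2\rceil$, which gives

$$m=1+\lceil\alpha\beta/J_+^2\rceil . \tag{7}$$

Every $m\ge2$ occurs as $V$ increases. For example, $J_1=1.5$ and $J_2=1$ give $m=2,3,4$ at $V=0,2,3$.

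## III. Bound states inside the $N$-photon continuum

Nothing in this section requires small $g$. Let $H\Psi=E\Psi$, where $\Psi$ is normalized and has $N\ge2$ excitations. We will prove that

$$E\in\mathcal B_N\quad\Longrightarrow\quad nc_1\Psi=0, \tag{8}$$

and that this makes $\Psi$ an eigenstate of free bosons. The tools are asymptotic fields [15] and retarded commutators [16], both standard in field theory.

All operators act on the space with at most $N$ excitations, where they are bounded. We write $X(t)=e^{iHt}Xe^{-iHt}$ and $\delta X=[X,H]$. We say that a vector *has no frequency in* an open set $U$ if the spectral projection of $E-H$ onto $U$ annihilates it.

### A. Absence of one-photon radiation

Since $h$ is tridiagonal, $|j\rangle=p_j(h)|1\rangle$ for a real polynomial $p_j$ of degree $j-1$. For smooth $f$ with compact support in $\mathcal B$, define

$$c[f]=\sum_jc_j\int d\omega\,\rho f p_j,\qquad \hat f(s)=\int d\omega\,\rho f e^{i\omega s}.$$

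The function $\hat f$ decays faster than any power. From $\delta c[f]=c[\omega f]+g\hat f(0)\sigma$ we obtain the asymptotic fields

$$c^\pm[f]\equiv\lim_{s\to\pm\infty}e^{iHs}c[e^{i\omega s}f]e^{-iHs}=c[f]-ig\int_0^{\pm\infty}ds\,\hat f(s)\sigma(s). \tag{9}$$

They have two properties that we need.

First, $c^\pm[f]\Psi=0$. Indeed, the mode annihilated by $c[e^{i\omega s}f]$ tends weakly to zero, while the one-photon density matrix of $\Psi$ has finite trace.

Second, $e^{iHt}c^\pm[f]e^{-iHt}=c^\pm[e^{-i\omega t}f]$. This means that $c^\pm[f]$ lowers the energy by an amount in the support of $f$.

Subtracting the two versions of Eq. (9) gives

$$0=\int_{-\infty}^\infty ds\,\hat f(s)\sigma(s)\Psi=2\pi(\rho f)(E-H)\,\sigma\Psi .$$

Thus $\sigma\Psi$ has no frequency in $\mathcal B$.

### B. From one photon to $N$ photons

Let $\mathcal L$ be the linear span of the operators $c_j$ and $\delta^l\sigma$, $l\ge0$. It is invariant under $\delta$, and its elements are polynomials in finitely many site and emitter operators. We claim the following.

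*If $O$ is such a polynomial and $O\Psi$ has no frequency in an open set $U$, then $[X,O]\Psi$ has no frequency in $U+\mathcal B$, for every $X\in\mathcal L$.*

To prove this, fix $\nu\in U$ and $\omega_0\in\mathcal B$. Choose $r>0$ such that $(\nu-2r,\nu+2r)\subset U$ and $I=(\omega_0-r,\omega_0+r)\subset\mathcal B$. Let $P$ be the spectral projection of $E-H$ onto $\nu+I$.

For $f$ supported in $I$, the second property above gives $Pc^+[f]O\Psi=0$, and the first gives $POc^+[f]\Psi=0$. Inserting Eq. (9) into their difference, we find

$$\lim_{\eta\downarrow0}\int d\omega\,\rho(\omega)f(\omega)\big[Q(\omega+i\eta)-ig\,w(\omega+i\eta)\big]=0, \tag{10}$$

where

$$Q(z)=\sum_jp_j(z)P[c_j,O]\Psi,\qquad w(z)=\int_0^\infty ds\,e^{izs}P[\sigma(s),O]\Psi .$$

The sum is finite, so $Q$ is a polynomial. The function $w$ is analytic in the upper half plane and obeys $\|w(z)\|\le C/{\rm Im}\,z$.

An analytic function with such a bound vanishes identically if its distributional boundary value vanishes on an interval [17]. Since $\rho f$ ranges over all test functions on $I$, Eq. (10) gives $Q=igw$ throughout the upper half plane. But $w\to0$ as $z\to i\infty$, so $Q=0$ and $w=0$ separately.

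The $p_j$ are linearly independent, so $Q=0$ gives $P[c_j,O]\Psi=0$ for every $j$. From $w=0$ we get $P[\sigma(s),O]\Psi=0$ for $s\ge0$, and differentiation at $s=0$ gives $P[\delta^l\sigma,O]\Psi=0$. The intervals $\nu+I$ cover $U+\mathcal B$, which proves the claim.

We now start from $O=\sigma$ and apply the claim $N-1$ times. For any $X_i\in\mathcal L$, the vector

$$[X_{N-1},\dots[X_2,[X_1,\sigma]]\dots]\Psi \tag{11}$$

has no frequency in $\mathcal B_N$. Each factor removes one excitation, so this vector is a multiple of the vacuum, whose frequency is $E$. If $E\in\mathcal B_N$, it must vanish.

Because $\delta\sigma=g(1-2n)c_1$, the operator

$$Y=nc_1$$

belongs to $\mathcal L$. We choose $X_i=\delta^{l_i}Y$. These satisfy $\langle{\rm vac}|X_i=0$, so only one ordering survives in Eq. (11), and $\langle{\rm vac}|\sigma X_1\cdots X_{N-1}|\Psi\rangle=0$.

Summing Taylor series, we may replace $X_1$ by $Y$ and the other $X_i$ by $Y(t_i)$. The vector $YY(t_2)\cdots Y(t_{N-1})\Psi$ is a multiple of $|q\rangle=\sigma^\dagger|{\rm vac}\rangle$, and we have just shown that its coefficient is zero. A time translation then gives

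$$Y(t_1)Y(t_2)\cdots Y(t_{N-1})\Psi=0\qquad\text{for all }t_1,\dots,t_{N-1}. \tag{12}$$

### C. Reduction to free bosons

Let $H_f$ be the quadratic Hamiltonian obtained from Eq. (1) by replacing $\sigma$ with a boson $d$. We identify the physical states with those satisfying $d^2\phi=0$. On such states

$$H_f\phi=H\phi+g\,d^\dagger Y\phi . \tag{13}$$

The following fact lets us remove the factors in Eq. (12) one at a time.

*If a physical state $\phi=d^\dagger\chi$ has at least two excitations and $Ye^{-iHt}\phi=0$ for all $t$, then $\phi=0$.*

By Eq. (13), such a state evolves freely. Thus $e^{-iHt}\phi=d_t^\dagger\chi_t$, where $\chi_t=e^{-iH_ft}\chi$ and $d_t^\dagger$ creates the mode $e^{-iHt}|q\rangle$. The commutator $[d,d_t^\dagger]=A(t)$ is the single-excitation survival amplitude, which is nonzero near $t=0$. Since the evolved state is physical, for every $k\ge1$ we have

$$0=d^{k+1}d_t^\dagger\chi_t=d_t^\dagger d^{k+1}\chi_t+(k+1)A(t)\,d^k\chi_t .$$

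Descending from large $k$, we obtain $d\chi_t=0$ near $t=0$. Differentiation in $t$ shows that $\chi$ has no particle in any of the modes $H^l|q\rangle$. These modes span the single-excitation space. As $\chi$ has at least one excitation, $\chi=0$.

For $N\ge3$ we apply this fact to $\phi=e^{-iHt_2}Y(t_2)\cdots Y(t_{N-1})\Psi$, which lies in the range of $Y$ and so has the required form. This removes the first factor of Eq. (12). Repeating the step leaves $Y\Psi=0$, which proves Eq. (8).

By Eq. (13), $\Psi$ is then an eigenvector of $H_f$. Eigenvectors of a quadratic, number-conserving Hamiltonian contain only its normalizable eigenmodes. We have therefore obtained our first result.

**Result 1.** *For any $g>0$ and $N\ge2$, a bound state with energy in $\mathcal B_N$ is a linear combination of products of single-excitation bound states, with $d^2\Psi=0$. If there are at most two single-excitation bound states, no such state exists.*

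For the last statement, note that the single-excitation Hamiltonian is tridiagonal. Its eigenvalues are simple and its eigenvectors have nonzero amplitude on $|q\rangle$. With at most two of them, different $N$-fold products have different energies. Then $\Psi$ is a single product and $d^N\Psi\ne0$, a contradiction.

The proof used only a bounded tridiagonal $h$ with nonzero hoppings and a smooth positive spectral density on $\mathcal B$. The Lanczos procedure brings the coupled modes of any finite-bandwidth reservoir to tridiagonal form. An emitter detuning only adds a multiple of $\sigma$ to $\delta\sigma$, and a Kerr emitter is covered by taking $Y=d^\dagger d^2$. Result 1 therefore holds in all these cases. For $N=2$ it is contained in Ref. [11], which also covers the continua with one bound and one free photon.

### D. Consequence for the weak-coupling region

Suppose the single-excitation sector has exactly two bound states, both in the inner gap. Its spectrum then lies in $[V-\beta,\beta]$, and the endpoints are not eigenvalues. Any $N$-excitation eigenvalue $E=\langle\Psi|H_f|\Psi\rangle$ lies strictly between $N(V-\beta)$ and $N\beta$. Equation (5) and Result 1 now show that

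$$\text{there is no bound state with }N>N_c. \tag{14}$$

For the SSH chain, Ref. [7] establishes this hypothesis for all $g<g_{\rm weak}=\sqrt{J_1(J_1-J_2)}$. No bound state with $N>J_1/J_2$ exists anywhere in that region. In particular, *for $J_2<J_1<2J_2$ and $0<g<g_{\rm weak}$, the two states of Ref. [7] are the only bound states in the entire Fock space.*

Some restriction on $J_1/J_2$ is necessary here. At $J_2=0$ each sector has finitely many distinct energies, and $g\sqrt N$ is a simple eigenvalue for generic $g<J_1$. Being isolated, it survives for sufficiently small $J_2$.

## IV. Complete spectrum at weak coupling

Equation (14) leaves finitely many sectors undecided. We now treat a fixed sector $N$ at small $g$. Constants $C$ and $O(\cdot)$ estimates may depend on $N$, $J_1$, $J_2$ and $V$, but not on $g$ or on time. We combine a normal form with a local decay estimate, a strategy used for radiation damping in nonlinear waves [18].

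### A. Dressed Hamiltonian

Fewer than $m$ band photons cannot have zero total energy, so their emission can be removed by a Schrieffer-Wolff transformation [19]. In App. A we carry this out exactly. We obtain a unitary $e^S=1+O(g)$ such that

$$H'=e^SHe^{-S}=H_b+D+W+R+R^\dagger . \tag{15}$$

The operator

$$D=g\sqrt Z(\sigma^\dagger a+a^\dagger\sigma)+O(g^2)$$

acts only on the emitter and the edge mode, and conserves $M$. Every term of $W=O(g^2)$ both absorbs and emits band photons. Every term of $R^\dagger$ emits at least $m$ band photons and absorbs none. Its leading part is

$$R^\dagger=\varepsilon L^\dagger T+O(g\varepsilon),\qquad \varepsilon=g^{2m-1},\qquad T=\sigma a^{m-1}, \tag{16}$$

where $L^\dagger$ creates exactly $m$ band photons. This describes $m$ emissions separated by $m-1$ re-excitations from the edge mode.

The strength of the process is measured by

$$\kappa=\int_0^\infty du\,k(u),\qquad k(u)=\langle{\rm vac}|Le^{-iH_bu}L^\dagger|{\rm vac}\rangle .$$

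Appendix A gives

$$\gamma\equiv{\rm Re}\,\kappa=\frac{\pi Z^{m-1}}{m!}\int\prod_{i=1}^m\rho(\omega_i)d\omega_i\;\delta(\omega_1+\dots+\omega_m)\,F^2, \tag{17}$$

$$F=\sum_{\pi}\prod_{j=1}^{m-1}\frac1{(\omega_{\pi(1)}+\dots+\omega_{\pi(j)})^2},$$

where the sum runs over permutations of the $m$ photons. The denominators are bounded away from zero by Eq. (6). All terms are positive, so the emission pathways cannot cancel. Since $0\in\mathcal B_m$, we have $\gamma>0$.

### B. Counting the bound states

Let $\Pi$ project onto $M\ge m$. In App. B we prove that for any normalized $\psi_0$ and any $\tau$, the state $\psi(t)=e^{-iH't}\psi_0$ satisfies

$$\int_0^\infty dt\,\big(\|b_\tau\psi(t)\|^2+\varepsilon^2\|\Pi\psi(t)\|^2\big)\le C. \tag{18}$$

This is a smoothness estimate in the sense of Kato [20]. It shows that every vector in the range of $b_\tau^\dagger$ or of $\Pi$ has a square-integrable survival amplitude, and hence an absolutely continuous spectral measure. The ranges of the $b_\tau^\dagger$ span a dense subspace of the states containing a band photon. Only the two states without band photons remain to be examined.

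For $N\ge m$ these two states lie in the range of $\Pi$, so the spectrum is purely absolutely continuous. For $N<m$ we have $R=0$. The two states then span an invariant subspace on which $H'=D$, and this gives exactly two eigenvalues.

Now choose $g_*>0$ so that these conclusions hold for $g<g_*$ in the finitely many sectors $N\le N_c$. The sector $N=1$ supplies the hypothesis of Eq. (14), which disposes of all the other sectors. Since $m-1\le N_c$, we arrive at our main result.

**Result 2.** *There is a $g_*>0$, depending only on $J_1$, $J_2$ and $V$, such that for $0<g<g_*$ the Hamiltonian (1) has exactly $2(m-1)$ bound states in the entire Fock space. They are $|N,\pm\rangle+O(g)$ with $N=1,\dots,m-1$, and their energies are $\pm g\sqrt{ZN}+O(g^2)$.*

The SSH chain therefore has exactly two bound states at sufficiently weak coupling, for any $J_1>J_2$. The detuning $V$ changes neither the edge mode nor the leading Rabi splitting, but by Eq. (7) it can stabilize arbitrarily many rungs.

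## V. Multi-excitation dynamics

We next follow an initial state without band photons. Define

$$\Gamma_M=\gamma\,\frac{(M-1)!}{(M-m)!}\,g^{4m-2}\quad(M\ge m),\qquad\Gamma_M=0\quad(M<m). \tag{19}$$

Since $\|e^{-iHt}-e^{-iH't}\|\le Cg$ for all $t$, it is enough to study $\psi(t)=e^{-iH't}\psi_0$. Let $p_M(t)$ be the probability of finding $M$ stored excitations.

For such initial states, App. B gives two further estimates. The first expresses the radiated field in terms of its source,

$$L\psi(t)=-i\varepsilon\kappa T\psi(t)+\theta(t),\qquad\int_0^\infty dt\,\|\theta(t)\|^2\le Cg^2 . \tag{20}$$

The second is the balance equation

$$p_M(t)=p_M(0)+\int_0^tds\,\big(\Gamma_{M+m}p_{M+m}-\Gamma_Mp_M\big)+e_M(t), \tag{21}$$

with $|e_M(t)|\le Cg$ for all $t\ge0$.

### A. Decay of the higher rungs

Let $N\ge m$, and let $\phi(t)$ be the component of $\psi(t)$ without band photons. Projecting the Schrödinger equation and using Eq. (20), we find

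$$i\dot\phi=(D-i\varepsilon^2\kappa T^\dagger T)\phi+\xi(t).$$

The source $\xi$ comes from $\varepsilon T^\dagger\theta$ and the remainder in Eq. (16). By Eqs. (18) and (20), $\int_0^\infty\|\xi\|^2dt\le C\varepsilon^2g^2$.

The $2\times2$ matrix in this equation has eigenvectors $|N,\pm\rangle+O(g)$. On the doublet $T^\dagger T=n\,(N-1)!/(N-m)!$, and $\langle n\rangle=\frac12+O(g)$ in either eigenvector. Taking expectation values shows that the eigenvalues are

$$E_{N,\pm}-\tfrac i2\Gamma_N[1+O(g)],$$

with real $E_{N,\pm}=\pm g\sqrt{ZN}+O(g^2)$.

The propagator is therefore bounded by $Ce^{-\Gamma_Nt/4}$. By the Cauchy-Schwarz inequality, the source changes $\phi(t)$ by at most $C\varepsilon g/\sqrt{\Gamma_N}=O(g)$ at any time. Dropping the factor $1+O(g)$ in the rate also costs $O(g)$ uniformly in time. Hence

$$\langle N,s'|e^{-iHt}|N,s\rangle=\delta_{ss'}\,e^{-iE_{N,s}t-\Gamma_Nt/2}+O(g),\qquad s,s'=\pm . \tag{22}$$

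### B. Cascade and fractional decay

Write Eq. (21) as $p(t)=p(0)+\int_0^t\mathcal Gp\,ds+e(t)$. Here $\mathcal G$ generates the Markov chain that jumps from $M$ to $M-m$ at rate $\Gamma_M$. The solution is

$$p(t)=e^{t\mathcal G}p(0)+e(t)+\int_0^tds\,\mathcal Ge^{(t-s)\mathcal G}e(s).$$

The matrix $\mathcal G/\varepsilon^2$ does not depend on $g$. Its zero eigenvalue is semisimple and its other eigenvalues are negative. Thus $\int_0^\infty\|\mathcal Ge^{s\mathcal G}\|ds$ is finite and independent of $g$, and

$$p(t)=e^{t\mathcal G}p(0)+O(g). \tag{23}$$

**Result 3.** *For fixed $N\ge m$ and small $g$, Eqs. (22) and (23) hold uniformly for all $t\ge0$. If $N$ excitations are initially stored in the emitter and the edge mode, then $N\bmod m$ of them remain at long times, with probability $1-O(g)$.*

For the SSH chain the integral (17) is elementary (App. C), and

$$\Gamma_N=(N-1)\,\frac{16J_2^3\,(5J_1^2-J_2^2)}{15\pi J_1^6\,(J_1^2-J_2^2)^2}\;g^6 . \tag{24}$$

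Each jump sends one photon into each band. Up to the stated error, an even number of excitations escapes completely, while an odd number leaves one behind.

For $J_1=1.5$, $J_2=1$ and $g=0.1$, Eq. (24) gives $\Gamma_2\approx2\times10^{-7}$, against a doublet splitting of about $0.2$. The second rung thus supports a very large number of Rabi oscillations, although by Sec. III D it is never bound for these hoppings and $g<g_{\rm weak}$.

## VI. Conclusion

We have extended the weak-coupling bound states of Ref. [7] from one excitation to the full Fock space. Topology provides the edge mode, while the integer $m$ fixes how many rungs of its Jaynes-Cummings ladder are bound. In the SSH chain, the chiral symmetry that pins the edge mode also places the bands symmetrically around it. This opens the pair-emission channel and ends the ladder at the first rung. Detuning the $B$ sublattice can close that channel without altering the edge mode.

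Our results assume a lossless lattice and the rotating-wave approximation. The dynamical error constants depend on $N$, and we have not treated the threshold values of $V$. The coupling range in Result 2 is explicit only for the SSH chain with $J_1<2J_2$, where the count holds for all $g<g_{\rm weak}$. For narrower SSH bands, the sectors $2\le N\le J_1/J_2$ remain to be classified between $g_*$ and $g_{\rm weak}$.

## Appendix A: Construction of the dressed Hamiltonian

### 1. Convergence

On the space with at most $N$ excitations, consider operators $X=\sum_{j,k=0}^NX_{jk}$ with

$$X_{jk}=\int b^\dagger_{s_1}\cdots b^\dagger_{s_j}\,d\mu_{jk}(s,t)\,b_{t_1}\cdots b_{t_k}. \tag{A1}$$

Each $\mu_{jk}$ is a finite measure. Its values are matrices on the emitter and edge-mode states with $M\le N$ that change $M$ by $k-j$. Let $|X|$ be the infimum, over all such representations, of the summed total variations of the measures.

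The components $X_{jk}$ are determined by $X$. They follow by induction on $k$ from the matrix elements between $k$ and $j$ band photons. We have $\|X\|\le C|X|$, so these operators form a Banach space, being a quotient of a space of measures by a closed subspace. Wick's theorem and $|K|\le1$ give $|XX'|\le C|X||X'|$. Conjugation by $e^{iH_bt}$ translates the measures and preserves the norm.

Let $\mathcal P$ retain the components $(j,0)$ and $(0,j)$ with $1\le j<m$. By Eq. (6), there is a real, odd, smooth function of compact support that equals $1/\Omega$ on $\pm\overline{\mathcal B_j}$ for all these $j$. Write it as $\int dt\,\varphi(t)e^{i\Omega t}$, so that $\varphi$ is purely imaginary and rapidly decreasing. The bounded map

$$\Lambda X=\int dt\,\varphi(t)\,e^{iH_bt}Xe^{-iH_bt}$$

satisfies $[H_b,\Lambda X]=X$ whenever $X=\mathcal PX$. It sends Hermitian operators to anti-Hermitian ones.

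For such $X$, set $S=\Lambda X$ and ${\rm ad}_S=[S,\cdot\,]$. Then

$$e^SHe^{-S}-H_b=g\,e^{{\rm ad}_S}v-\sum_{l\ge0}\frac{{\rm ad}_S^{\,l}X}{(l+1)!}.$$

The components retained by $\mathcal P$ vanish exactly when

$$X=g\,\mathcal Pe^{{\rm ad}_{\Lambda X}}v-\mathcal P\sum_{l\ge1}\frac{{\rm ad}_{\Lambda X}^{\,l}X}{(l+1)!}. \tag{A2}$$

For small complex $g$, the right-hand side maps the ball $|X|\le2|g||v|$ into itself with Lipschitz constant $O(|g|)$. Iteration converges to a solution that is analytic in $g$ and Hermitian for real $g$. To first order, $X=g(\sigma^\dagger b+b^\dagger\sigma)$.

This proves Eq. (15). There $D$ is the $(0,0)$ component, $W$ collects the components with $j,k\ge1$, and $R^\dagger$ collects the components $(j,0)$ with $j\ge m$. The order estimates in Sec. IV A hold in the norm $|\cdot|$.

### 2. Leading emission amplitude

Let $N\ge m$, let $N_b$ count the band photons, and set $\ell=2N_b+n$. Then $v=v_++v_+^\dagger$, where

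$$v_+=b^\dagger\sigma+\sqrt Z\,\sigma^\dagger a$$

raises $\ell$ by one. The maps $\mathcal P$ and $\Lambda$ preserve the change in $\ell$. Hence a Taylor coefficient of order $g^r$ raises $\ell$ by at most $r$. The part that raises it by exactly $r$ is found by replacing $v$ with $v_+$.

A component $(j,0)$ raises $\ell$ by at least $2j-1$. Therefore $R^\dagger$ starts at order $g^{2m-1}$. Its leading coefficient has $j=m$, lowers $n$, and is built from $v_+$ alone. Since $v_+$ contains neither $a^\dagger$ nor $b$, this coefficient is $L^\dagger\sigma a^{m-1}$, with

$$L^\dagger=\int d\nu(s)\,b^\dagger_{s_1}\cdots b^\dagger_{s_m}.$$

This proves Eq. (16). The scalar measure $\nu$ arises from finitely many products and applications of $\Lambda$, so all its absolute moments are finite. Wick's theorem and Eq. (4) then give

$$|k(u)|\le C(1+|u|)^{-3m/2}\le C(1+|u|)^{-3}. \tag{A3}$$

To evaluate $L^\dagger$, let $S_+$ be obtained from Eq. (A2) with $v_+$ in place of $v$. Then

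$$(H_b+gv_+)e^{-S_+}=e^{-S_+}\big[H_b+g\sqrt Z\sigma^\dagger a+\varepsilon L^\dagger T+O(g\varepsilon)\big].$$

Apply this to $\phi_0=\sigma^\dagger(a^\dagger)^{N-1}|{\rm vac}\rangle$, which is annihilated by $H_b$ and by $\sigma^\dagger a$. With $e^{-S_+}\phi_0=\sum_rg^r\phi_r$, we find

$$H_b\phi_r=-v_+\phi_{r-1}\quad(1\le r\le2m-2),$$

$$L^\dagger T\phi_0=v_+\phi_{2m-2}+H_b\phi_{2m-1}.$$

The vector $\phi_r$ has $\lceil r/2\rceil$ band photons, so $H_b$ can be inverted in the first relation. The result is

$$L^\dagger|{\rm vac}\rangle=Z^{(m-1)/2}\,b^\dagger\big(H_b^{-2}b^\dagger\big)^{m-1}|{\rm vac}\rangle+H_b\tilde L^\dagger|{\rm vac}\rangle ,$$

where $\tilde L^\dagger$ has the same form as $L^\dagger$.

The symmetrized wave function of this vector is continuous. At zero total energy the last term vanishes, and the wave function equals $Z^{(m-1)/2}F\prod_i\sqrt{\rho(\omega_i)}/\sqrt{m!}$. Finally, ${\rm Re}\,\kappa=\frac12\int_{-\infty}^\infty k(u)du$ is $\pi$ times the spectral density of this vector at zero energy. This gives Eq. (17).

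## Appendix B: Estimates uniform in time

Let $\psi(t)=e^{-iH't}\psi_0$ for any normalized $\psi_0$ in the sector $N$. Fix a finite time $t_*$ and write $\|f\|_*^2=\int_0^{t_*}\|f(t)\|^2dt$. Define

$$x=\sup_\tau\|b_\tau\psi\|_*,\qquad y=\varepsilon\|\Pi\psi\|_*,\qquad x_0^2=\int_{-\infty}^\infty dt\,\|b_t\psi_0\|^2 .$$

Plancherel's theorem gives $x_0^2\le2\pi N\max\rho$. If $\psi_0$ has no band photons, then $x_0=0$. No constant below depends on $t_*$.

We will use three consequences of Eq. (A1):

- If every term of $X$ contains an annihilator $b_t$, then $\|X\psi\|_*\le C|X|x$.
- If every term also contains a creator, then $\int_0^{t_*}|\langle\psi|X|\psi\rangle|dt\le C|X|x^2$.
- The operator $T$ and every term of $R^\dagger$ lower $M$ by at least $m$, so they carry a factor $\Pi$ on the right.

### 1. The radiated field

For any operator $O$, let $O_u=e^{iH_bu}Oe^{-iH_bu}$. Differentiating $e^{-iH'u}O_u\psi(t-u)$ with respect to $u$ gives

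$$O\psi(t)=e^{-iH't}O_t\psi_0-i\int_0^tdu\,e^{-iH'u}[O_u,H'-H_b]\psi(t-u). \tag{B1}$$

First take $O=b_\tau$, which commutes with $D$ and $R$. Each term of $[b_{\tau+u},W+R^\dagger]$ contains a contraction $K(\tau+u-s_i)$, which is integrable in $u$ by Eq. (4). The terms from $W$ keep an annihilator, and those from $R^\dagger$ keep the factor $\Pi$. Minkowski's inequality gives $x\le x_0+Cg^2x+Cy$. For small $g$,

$$x\le C(x_0+y). \tag{B2}$$

For $N<m$ we have $y=0$, and Eq. (18) is proved. From now on let $N\ge m$.

Next take $O=L$. The initial term in Eq. (B1) is bounded by $Cx_0$. Every Wick term of the commutator again contains a contraction that is integrable in $u$, and we bound any further contractions by one. In the norm $\|\cdot\|_*$:

- $W$ contributes at most $Cg^2x$.
- $R^\dagger-\varepsilon L^\dagger T$ contributes at most $Cgy$.
- The partly contracted terms of $\varepsilon[L_u,L^\dagger]T$ keep an annihilator and contribute at most $C\varepsilon x$.

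There remains the fully contracted term

$$-i\varepsilon\int_0^tdu\,k(u)\,e^{-iH'u}T\psi(t-u).$$

To simplify it we use

$$e^{-iH'u}T\psi(t-u)-T\psi(t)=i\int_0^uds\,e^{-iH's}[T,H'-H_b]\psi(t-s).$$

Since $D$ commutes with $\Pi$, we have $\varepsilon\|[T,H'-H_b]\psi\|_*\le C(gy+\varepsilon x)$. By Eq. (A3), $\int_0^\infty u|k(u)|du$ is finite. Replacing $e^{-iH'u}T\psi(t-u)$ by $T\psi(t)$ therefore costs at most $C(gy+\varepsilon x)$.

Extending the $u$ integral to infinity costs at most $C\varepsilon$, because $\int_t^\infty|k(u)|du$ is square integrable in $t$. Collecting the terms and using Eq. (B2), we obtain

$$L\psi=-i\varepsilon\kappa T\psi+\theta,\qquad\|\theta\|_*\le C(x_0+gy+\varepsilon). \tag{B3}$$

### 2. The populations

Let $O$ now be a Hermitian operator on the emitter and edge mode that commutes with $M$, with $\|O\|\le1$. Inserting Eq. (B3) into its equation of motion gives

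$$\frac d{dt}\langle O\rangle=i\langle[D,O]\rangle+2\varepsilon^2{\rm Re}\big(\kappa\langle[T^\dagger,O]T\rangle\big)+r_O(t). \tag{B4}$$

The error $r_O$ has three sources, namely $W$, $\theta$ and $R-\varepsilon T^\dagger L$. The last two terms carry a factor $\Pi$ on the left. The Cauchy-Schwarz inequality therefore yields

$$\int_0^{t_*}|r_O|\,dt\le C\big(g^2x^2+y\|\theta\|_*+gxy\big)\le C\eta,\qquad\eta\equiv x_0y+g(1+y^2).$$

Let $P_M$ project onto a given value of $M$, and take $O=P_M$. We have $[D,P_M]=0$ and

$$[T^\dagger,P_M]T=(P_{M+m}-P_M)T^\dagger T,\qquad\gamma\varepsilon^2T^\dagger TP_M=\Gamma_MnP_M .$$

Hence

$$\dot p_M=2\Gamma_{M+m}\langle nP_{M+m}\rangle-2\Gamma_M\langle nP_M\rangle+r_{P_M}. \tag{B5}$$

We next show that the Rabi oscillation replaces $n$ by $1/2$. For $M\ge m$, introduce the Pauli operators

$$\tau_x=M^{-1/2}(\sigma^\dagger a+a^\dagger\sigma)P_M,\qquad\tau_z=(2n-1)P_M,\qquad\tau_y=i\tau_x\tau_z .$$

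Equation (B4) with $O=\tau_y$ reads

$$\frac d{dt}\langle\tau_y\rangle=-2g\sqrt{ZM}\,\langle\tau_z\rangle+O(g^2)\|\Pi\psi\|^2+r_{\tau_y}.$$

Integrating up to any $t\le t_*$, and using $|\langle\tau_y\rangle|\le1$ and $\varepsilon^2\le g^2$, we find

$$\varepsilon^2\Big|\int_0^tds\,\langle\tau_z\rangle\Big|\le C\Big[\frac{\varepsilon^2}g(1+\eta)+gy^2\Big]\le C\eta .$$

Since $2\langle nP_M\rangle=p_M+\langle\tau_z\rangle$, integration of Eq. (B5) gives Eq. (21) with $|e_M(t)|\le C\eta$ for $t\le t_*$.

To close the estimates, multiply Eq. (21) by $M$ and sum over $M$. Using $\Gamma_M\ge\gamma\varepsilon^2$ for $M\ge m$, we obtain

$$m\gamma y^2\le m\int_0^{t_*}dt\sum_M\Gamma_Mp_M\le N+C\big[x_0y+g(1+y^2)\big].$$

Because $\gamma>0$, this forces $y\le C$ for small $g$, and then $x\le C$ by Eq. (B2). Letting $t_*\to\infty$ proves Eq. (18). When $x_0=0$ we also have $\|\theta\|_*\le Cg$ and $\eta\le Cg$, which proves Eqs. (20) and (21) with the stated errors.

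## Appendix C: Decay rate for the SSH chain

For $V=0$ we have $m=2$, $\omega_1=-\omega_2=\omega$ and $F=2/\omega^2$. Equations (2) and (17) give

$$\gamma=2\pi Z\int_{\mathcal B}d\omega\,\frac{\rho(\omega)^2}{\omega^4}=\frac Z{\pi J_1^4}\int_{J_-}^{J_+}d\omega\,\frac{(J_+^2-\omega^2)(\omega^2-J_-^2)}{\omega^6}.$$

The last integral equals

$$\frac{2(J_+-J_-)^3(J_+^2+3J_+J_-+J_-^2)}{15J_+^3J_-^3}=\frac{16J_2^3(5J_1^2-J_2^2)}{15(J_1^2-J_2^2)^3}.$$

Inserting $Z=(J_1^2-J_2^2)/J_1^2$ and using Eq. (19) yields Eq. (24).
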